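\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\diam}{\mathbf{diam}}
\newcommand{\cost}{\mathbf{cost}}
\newcommand{\ext}{\mathbf{ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Plane Diameter Completion via Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can the diameter of a plane graph be brought down to $d$ by drawing at most $q$ new edges, at most $k$ of them in each face? Golovach, Requil\'e, and Thilikos proved that this problem is fixed parameter tractable in $k$ and $d$. We give a short proof of their theorem, including its running time. A graph has diameter at most $d$ exactly when no labeling of its vertices that changes by at most one along each edge uses both $0$ and $d+1$. This observation reduces the algorithm to one recurrence on an ordinary tree decomposition. The algorithm is linear in the number $n$ of vertices and its running time does not depend on $q$. A separate count shows that it takes only $2^{O(k^2d^{10})}\cdot n$ steps, where the earlier bound was doubly exponential.
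\end{abstract}

\section{Introduction}

The question of how far the diameter of a planar graph can be reduced by adding edges, without losing planarity, goes back to Dejter and Fellows~\cite{DF93}. They observed that the graphs that can reach diameter $d$ form a minor-closed class, which yields a non-constructive {\sf FPT}-algorithm. The outerplanar version is solvable in polynomial time~\cite{CGK17}. When a given embedding has to be preserved, Lokshtanov, de Oliveira Oliveira, and Saurabh~\cite{LOS18} solve the problem in $f(d)\cdot n^{O(d)}$ steps for a computable $f$.

Golovach, Requil\'e, and Thilikos~\cite{GRT15} studied the embedded problem under budgets. A \emph{plane graph} is a simple graph, not necessarily connected, drawn on the sphere without crossings. A \emph{completion} of it is obtained by drawing further edges, again without crossings. It is a \emph{$k$-face completion} if no face receives more than $k$ of them.

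\begin{center}
\fbox{\small\begin{minipage}{11.5cm}
{\sc Bounded Budget and Budget/Face Plane Diameter Completion (BBFPDC)}\\
{\sl Input}: an $n$-vertex plane graph $G$, budgets $q\in\mathbb{N}\cup\{\infty\}$ and $k\in\mathbb{N}$, and an integer $d\geq 1$.\\
{\sl Question}: does some $k$-face completion of $G$ with at most $q$ new edges have diameter at most $d$?
\end{minipage}}
\end{center}

\noindent They showed that this problem is {\sf NP}-complete. Their main result is the following, where $\alpha(q)=q$ for finite $q$ and $\alpha(\infty)=1$.

\begin{theorem}[{\cite[Theorem~2]{GRT15}}]\label{thm:grt}
An algorithm can be constructed that solves {\sc BBFPDC} in $O(n^3)+2^{2^{O(kd\log d)}}\cdot(\alpha(q))^2\cdot n$ steps.
\end{theorem}

Their proof is the only one we know of. It fills the faces with cylindrical grids and routes the new edges through them, using a result quoted from a manuscript of Chatzidimitriou et al.\ (see also~\cite{CGM16}). It bounds the branchwidth of the enlarged graph by repeatedly overlaying a graph with its dual. It then runs a dynamic program on a sphere-cut decomposition, whose table entries have five components and are merged in eleven steps, one of which splits into eight cases.

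\medskip\noindent{\bf Our results.}
We give a short proof of the following stronger form of Theorem~\ref{thm:grt}.

\begin{theorem}\label{thm:main}
There is an explicit algorithm that, given an $n$-vertex plane graph $G$ and integers $k,d\geq 1$, computes the least number of new edges in a $k$-face completion of $G$ of diameter at most $d$, or reports that there is no such completion. It takes $2^{2^{O(kd\log(d+1))}}\cdot n$ steps.
\end{theorem}

The proof rests on two ideas, both in Section~\ref{sec:red}. First, we do not route the new edges. Whether they fit into a face depends only on the order of their ends along its boundary. Each face therefore chooses one of boundedly many \emph{patterns}, and a counter running along the boundary hands out the ends. Second, we do not compute distances. A diameter larger than $d$ is witnessed by a \emph{potential}, a labeling that changes by at most one along each edge, taking both values $0$ and $d+1$. The conditions on patterns, counters, and potentials are all local in one planar graph of diameter $O(d)$. In Section~\ref{sec:dp} we process a tree decomposition of this graph and record, for each partial solution, how its potentials look on the current bag. Apart from elementary surface topology, the only outside result used is that planar graphs of small diameter have small treewidth.

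The ingredients have precedents. Bounding a width parameter in terms of $d$ and then using dynamic programming is also the strategy of~\cite{GRT15}. Enumerating the shapes of a small addition to a drawing before deciding where to attach it is done in~\cite{AKT16,EGH20}. The duality between distances and potentials is classical~\cite{Sch03}. Our tables are the usual subset construction for one quantifier alternation on bounded treewidth; see Chen~\cite{Chen04}, and Lampis, Mengel, and Mitsou~\cite{LMM18}, who propose such formulations as a replacement for hand-made dynamic programs. Our contribution is the local formulation of {\sc BBFPDC} that combines them.

In Section~\ref{sec:single}, which is not needed for Theorems~\ref{thm:grt} and~\ref{thm:main}, we count the table entries more carefully and remove one exponential.

\begin{theorem}\label{thm:single}
The algorithm of Theorem~\ref{thm:main} takes $2^{O(k^2d^{10})}\cdot n$ steps.
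\end{theorem}

\section{Definitions and preliminaries}\label{sec:def}

A plane graph is given by the oriented boundary walks of each of its faces, and steps are counted on a random access machine. We allow new edges to be loops or parallel to other edges. This is harmless, since deleting the superfluous ones preserves all distances and both budgets. A disconnected graph has infinite diameter.

\medskip\noindent{\bf Rims and corners.}
Thicken $G$ by replacing each vertex with a small disk and each edge with a thin band. What remains of a face $f$ is a sphere with holes, which we denote by $\Sigma_f$. Its boundary circles are the \emph{rims} of $f$. They correspond to the boundary walks of $f$, and we orient them so that $\Sigma_f$ is on their left.

A \emph{corner} $c$ is a component of the intersection of a rim with a vertex disk. We write $v_c$ for its vertex and $f_c$ for its face. A vertex $v$ has $\max\{1,\deg(v)\}$ corners, so there are $O(n)$ corners in all. On each rim we fix a starting point outside its corners (anywhere, if the rim surrounds an isolated vertex). This orders the points and the corners of the rim linearly.

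Adding edges in $f$ amounts to drawing pairwise disjoint arcs in $\Sigma_f$ with endpoints in corners, each arc being continued to its two vertices along radii of their disks.

\medskip\noindent{\bf Tree decompositions.}
A \emph{tree decomposition} of a graph is a rooted tree with a set $X_t$ of vertices, called a \emph{bag}, at each node $t$. Both ends of every edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. We write $V_t$ for the union of the bags at $t$ and its descendants.

\begin{proposition}[{\cite[Lemma~4]{Epp99}; see also~\cite{RS84}}]\label{prop:tw}
Given an $N$-vertex planar graph and a rooted spanning tree of depth at most $\ell$, where $\ell\geq1$, one can find in $O(\ell N)$ steps a tree decomposition with bags of size $O(\ell)$ and with $O(N)$ nodes, each having at most two children.
\end{proposition}

\section{The reduction}\label{sec:red}

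We fix a plane graph $G$ and integers $k,d\geq1$.

\subsection{The corner graph}

The \emph{corner graph} $R$ has a vertex, called a \emph{site}, for each vertex, corner, and face of $G$. It contains the edges of $G$. In addition, each corner $c$ is adjacent to $v_c$, to $f_c$, and to the next corner of its rim, unless $c$ is the last one.

\begin{lemma}\label{lem:R}
The graph $R$ is planar. If $G$ has a $k$-face completion of diameter at most $d$, then $\diam(R)\leq 4d+4$ and every face of $G$ has at most $k+1$ rims.
\end{lemma}

\begin{proof}
Keep the drawing of $G$ and place each site $c$ at a point of its corner. Join it to $v_c$ along a radius and to the next corner along the rim. Place each site $f$ in the interior of $\Sigma_f$ and join it to the first corner of each rim by arcs that share only $f$. The edges from $f$ to the other corners of a rim run side by side along this arc and then along the rim, one of them stopping at each corner. Hence $R$ is planar.

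The endpoints of an edge of a completion lie on a common face of $G$, so they are at distance at most $4$ in $R$. Every site is at distance at most $2$ from a vertex of $G$. This gives $\diam(R)\leq 4d+4$. Finally, if $f$ has $r$ rims, then the holes of $\Sigma_f$ partition $V(G)$ into $r$ non-empty sets, and only new edges drawn in $f$ can join two of these sets. The completion is connected, so $k\geq r-1$.
\end{proof}

In the rest of this section and in Lemma~\ref{lem:dp} we assume that every face has at most $k+1$ rims.

\subsection{Patterns and plans}

Consider at most $k$ disjoint arcs in $\Sigma_f$ that meet the rims exactly in their endpoints. Name the endpoints on each rim $W$, in order, $(W,1),\ldots,(W,m_W)$, and call these names \emph{ends}. The arcs define a perfect matching on the ends. The numbers $m_W$ together with this matching form a \emph{pattern} of $f$.

\begin{lemma}\label{lem:pat}
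Let $f$ be a face of $G$.
\begin{itemize}
\item[i)] Given a pattern of $f$ and any $m_W$ distinct points on each rim $W$, the pattern can be realized by arcs with these endpoints.
\item[ii)] The face $f$ has $(k+1)^{O(k)}$ patterns, and they can be listed in $(k+1)^{O(k)}$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take any arcs realizing the pattern. For each rim $W$, some orientation-preserving homeomorphism of $W$ sends their endpoints, in order, to the given points. It is isotopic to the identity, so it extends to a homeomorphism of $\Sigma_f$ that is the identity outside a thin collar of $W$. Apply these homeomorphisms to the arcs.

ii) There are at most $(2k+1)^{k+1}(2k)^k$ ways to choose numbers $m_W$ with sum at most $2k$ and a perfect matching on the ends. View such a candidate as a multigraph with a vertex for each rim, an edge for each matched pair, and the clockwise order $(W,1),\ldots,(W,m_W)$ around $W$. It is a pattern if and only if this multigraph can be drawn on the sphere with these cyclic orders. In one direction, shrink each hole of $\Sigma_f$ to a point. In the other, remove a small disk around each vertex, map the resulting sphere with holes onto $\Sigma_f$ by a homeomorphism respecting the orientation and the names of the holes, and slide the endpoints as in i) so that $(W,1)$ comes first on $W$. To test whether the drawing exists, trace the faces given by the cyclic orders and check Euler's formula in each component that has an edge (see~\cite{MT01}).
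\end{proof}

Let $U$ be a set of sites. A \emph{plan} $x$ on $U$ assigns a pattern $P_f$ to each face $f\in U$ and two integers $0\leq a_c\leq b_c\leq 2k$ to each corner $c\in U$. It has to satisfy each of the following equations whose sites are in $U$.
\begin{itemize}
\item[(C1)] If $c'$ is the corner after $c$ on a rim, then $a_{c'}=b_c$.
\item[(C2)] If $c$ is the first corner of a rim $W$, then $a_c=0$. If $c$ is the last corner of $W$, then $b_c$ is the number $m_W$ of the pattern $P_{f_c}$.
\end{itemize}
A corner $c$ of $W$ \emph{holds} the ends $(W,i)$ of $P_{f_c}$ with $a_c<i\leq b_c$. We write $\cost(x)$ for the total number of matched pairs in the patterns of $x$.

A plan on $V(R)$ is \emph{full}. In a full plan $x$, every end $e$ is held by exactly one corner $c$, and we put $v_e=v_c$. Let $H_x$ be obtained from $G$ by adding an edge $v_ev_{e'}$ for each matched pair $e,e'$. It has $\cost(x)$ new edges.

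\begin{lemma}\label{lem:plan}
As abstract graphs on $V(G)$, the $k$-face completions of $G$ are exactly the graphs $H_x$, where $x$ is a full plan.
\end{lemma}

\begin{proof}
Given a completion, let $P_f$ be the pattern of its arcs in $\Sigma_f$. Let $a_c$ count the endpoints that precede $c$ on its rim, and let $b_c-a_c$ count those in $c$. This is a full plan $x$, and $H_x$ is the given completion. Conversely, given $x$, choose $b_c-a_c$ points in each corner $c$ and apply Lemma~\ref{lem:pat}.i) in every face.
\end{proof}

\subsection{Potentials}

Let $x$ be a plan on $U$. Its \emph{variables} are the vertices and corners in $U$ and the ends of its patterns. We regard the ends of $P_f$ as belonging to the site $f$, so that every site has at most $2k$ variables. A \emph{potential} of $x$ is a function $y$ from the variables to $\{0,\ldots,d+1\}$ that satisfies each of the following relations whose sites are in $U$.
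\begin{itemize}
\item[(C3)] If $u$ and $v$ are adjacent vertices of $G$ or matched ends, then $|y(u)-y(v)|\leq1$.
\item[(C4)] If $c$ is a corner, and $u$ is $v_c$ or an end held by $c$, then $y(c)=y(u)$.
\end{itemize}
We denote by $\ext(y)$ the set of values in $\{0,d+1\}$ that $y$ takes.

\begin{lemma}\label{lem:pot}
Let $x$ be a full plan. Then $\diam(H_x)>d$ if and only if $x$ has a potential $y$ with $\ext(y)=\{0,d+1\}$.
\end{lemma}

\begin{proof}
Condition (C4) says that each corner and each end copies the value of its vertex. Given this, (C3) says that $y$ changes by at most one along each edge of $H_x$. So if a potential takes the values $0$ and $d+1$, it takes them on two vertices, and these are at distance more than $d$. Conversely, if some vertex is at distance more than $d$ from $u$, then $y(v)=\min\{\dist_{H_x}(u,v),d+1\}$ defines a potential that takes both values.
\end{proof}

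\section{Dynamic programming}\label{sec:dp}

Conditions (C1)--(C4) are \emph{local}: each of their instances depends only on what $x$ and $y$ assign to one site, or to two adjacent sites of $R$. This is all that the recurrence below needs, and the embedding plays no part in it.

\begin{lemma}\label{lem:dp}
Suppose we are given a tree decomposition of $R$ with bags of size at most $w$ and with $O(n)$ nodes, each having at most two children. Let $L=(d+2)^{2kw}$. In $2^{O(L)}\cdot n$ steps we can find the least cost of a full plan $x$ with $\diam(H_x)\leq d$, or report that there is none.
\end{lemma}

\begin{proof}
{\bf The tables.}
The \emph{signature} of a plan $x$ on $V_t$ is the pair $(x|_{X_t},S)$, where
\[
S=\{(y|_{X_t},Z)\mid y\text{ is a potential of }x\text{ and }Z\subseteq\ext(y)\}
\]
and $y|_{X_t}$ is the restriction of $y$ to the variables of the sites in $X_t$. The table of $t$ lists the signatures that occur, each with the least cost of a plan having it. By Lemma~\ref{lem:pot}, the answer is the least cost of an entry at the root whose set $S$ has no pair with $Z=\{0,d+1\}$.

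\medskip\noindent{\bf The recurrence.}
Let $t$ have children $t_1,\ldots,t_j$, where $0\leq j\leq2$, and put $Y_i=X_t\cap X_{t_i}$. The sets $X_t,V_{t_1},\ldots,V_{t_j}$ cover $V_t$, every edge of $R[V_t]$ lies within one of them, and $V_{t_i}$ meets the union of the others exactly in $Y_i$. By locality, a plan $x$ on $V_t$ is therefore the same as a plan $x_0$ on $X_t$ together with plans $x_i$ on $V_{t_i}$ that agree with $x_0$ on $Y_i$. For the same reason, a potential of $x$ is the same as a potential $y_0$ of $x_0$ together with potentials of the $x_i$ that agree with $y_0$ on $Y_i$.

Let $S$ and $S_i$ be the sets in the signatures of $x$ and $x_i$. It follows that $(y_0,Z)\in S$ if and only if $y_0$ is a potential of $x_0$ and there are pairs $(y_i,Z_i)\in S_i$, $1\leq i\leq j$, with
\[
y_i|_{Y_i}=y_0|_{Y_i}\ \text{ for all }i\qquad\text{and}\qquad Z\subseteq\ext(y_0)\cup Z_1\cup\dots\cup Z_j.
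\]
Moreover,
\[
\cost(x)=\cost(x_0)+\sum_{i=1}^{j}\big(\cost(x_i)-\cost(x_0|_{Y_i})\big).
\]
Thus $x_0$ and the signatures of the $x_i$ determine whether these plans fit together and, if so, the signature of $x$. For fixed $x_0$ and fixed signatures, the cost is least when each $x_i$ is cheapest. So we obtain the table of $t$ by trying every plan $x_0$ on $X_t$ with every choice of one entry per child that agrees with it, and keeping the least cost for each resulting signature. Leaves are the case $j=0$.

\medskip\noindent{\bf Running time.}
By Lemma~\ref{lem:pat}.ii), the plans on a bag can be listed in $(k+1)^{O(kw)}\leq 2^{O(L)}$ steps. Each has at most $2kw$ variables and hence at most $L$ potentials, which leaves at most $2^{4L}$ possibilities for $S$. So every table has $2^{O(L)}$ entries. The work at a node is polynomial in $L$, in $(k+1)^{kw}$, and in the sizes of the tables of its children. It is therefore $2^{O(L)}$.
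\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build $R$, which has $O(n)$ sites, and run a breadth-first search from any site. If some site is not reached within distance $4d+4$, or if some face has more than $k+1$ rims, then by Lemma~\ref{lem:R} the required completion does not exist. Otherwise, as $R$ is planar, Proposition~\ref{prop:tw} gives a tree decomposition with $w=O(d)$. Apply Lemma~\ref{lem:dp}, with $L=(d+2)^{O(kd)}=2^{O(kd\log(d+1))}$. By Lemma~\ref{lem:plan}, its output is the required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grt}]
If $k=0$ or $q=0$, compute $\diam(G)$ by breadth-first searches in $O(n^2)$ steps. Otherwise, accept if the algorithm of Theorem~\ref{thm:main} returns a number that is at most $q$. For $d\geq2$ this is within the stated bound. For $d=1$ the completion must be a complete planar graph, so we first reject if $n>4$ and replace $k$ by $\min\{k,6\}$, after which the algorithm takes $O(1)$ steps.
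\end{proof}

\section{A single-exponential bound}\label{sec:single}

The tables contain only signatures that occur, and planarity makes these few. To count them we use the distance vectors and dependency graphs of~\cite{GRT15}, which the algorithm itself never computes, and the following theorem of Joret and Rambaud.

\begin{proposition}[{\cite[Theorem~2]{JR24}}]\label{prop:JR}
Let $A$ be a non-empty set of vertices of a planar graph and let $d\geq1$. As $u$ ranges over all vertices, the vector $(\min\{\dist(u,a),d+1\})_{a\in A}$ takes $O(d^4|A|)$ values.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix a node $t$ and a plan $x_0$ on $X_t$, and let $B$ be the set of the $O(kd)$ variables of $x_0$. Both $L$ and $(k+1)^{kw}$ are $2^{O(k^2d^2)}$. By the last paragraph of the proof of Lemma~\ref{lem:dp}, it suffices to show that the plans $x$ on $V_t$ extending $x_0$ give $2^{O(k^2d^{10})}$ different sets $S$.

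Let $K$ be the graph on the variables of $x$ with an edge of length $1$ for each instance of (C3) and an edge of length $0$ for each instance of (C4). Put $\rho=\min\{\dist_K,d+1\}$, and call $(\rho(u,b))_{b\in B}$ the \emph{profile} of a variable $u$. The potentials of $x$ are the functions into $\{0,\ldots,d+1\}$ with $|y(u)-y(v)|\leq\rho(u,v)$ for all $u,v$. Every partial function with this property extends to a potential, by McShane's formula $y(u)=\min\{d+1,\min_v(y(v)+\rho(u,v))\}$, where $v$ ranges over its domain~\cite{McS34}. Hence $(y_0,Z)\in S$ if and only if $y_0$ satisfies these inequalities on $B$ and there are variables $u_z$, $z\in Z$, such that $|z-y_0(b)|\leq\rho(u_z,b)$ for all $b\in B$, and $\rho(u_0,u_{d+1})=d+1$ in case $|Z|=2$.

So $S$ is determined by the restriction of $\rho$ to $B\times B$, the set of profiles, and the set of pairs of profiles of variables $u,v$ with $\rho(u,v)=d+1$. If there are $p$ profiles, these data take $O((p+|B|)\,|B|\log(d+2)+p^2)$ bits. It remains to prove that $p=O(kd^5)$.

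Let $B'$ be the set of ends in $B$, and let $K'=K\setminus B'$. A face in $V_t\setminus X_t$ has all its corners in $V_t$, so its pattern can be drawn as in Lemma~\ref{lem:plan}, with each end in the corner that holds it. Placing each corner variable just inside its vertex disk, we see that $K'$ is planar.

Let $A$ consist of $B\setminus B'$ and the corners in $V_t$ that hold an end in $B'$. To bound $|A|$, split the corners $c\in V_t$ with $f_c\in X_t$ into maximal runs of consecutive corners. By (C1), each run has at most $2k$ corners with $a_c<b_c$. A run that is not a whole rim contains a corner with a neighbor outside $V_t$, and such a corner is in $X_t$. So there are at most $w$ runs of this kind. By (C2), the runs that are whole rims contribute at most $2k$ corners with $a_c<b_c$ per face. Thus $|A|\leq|B|+4kw=O(kd)$.

Every path in $K$ from a variable $u$ of $K'$ to $B$ has an initial segment in $K'$ that ends in $A$. So the profile of $u$ is determined by its distances to $A$ in $K'$, truncated at $d+1$. Contracting the edges of length $0$ in $K'$ and applying Proposition~\ref{prop:JR}, we obtain $p\leq|B'|+O(1+d^4|A|)=O(kd^5)$.
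\end{proof}

\section{Discussion}

The corner graph and its tree decomposition do not depend on $k$. The budget per face is needed only to bound the information stored at a site: a pattern, two counters, or the values of $2k$ ends. Without that budget a face may have an unbounded number of ends, and our method does not give an {\sf FPT}-algorithm in $d$ alone.

We have not optimized the exponent in Theorem~\ref{thm:single}. Its dominant term comes from allowing an arbitrary relation on the profiles, although this relation is itself constrained by planarity. It would be interesting to know whether the exponent can be made nearly linear in $k$.

\begin{thebibliography}{99}

\bibitem{AKT16}
I.~Adler, S.~G. Kolliopoulos, and D.~M. Thilikos.
\newblock Planar disjoint-paths completion.
\newblock {\em Algorithmica}, 76(2):401--425, 2016.

\bibitem{CGM16}
D.~Chatzidimitriou, A.~C. Giannopoulou, S.~Maniatis, C.~Requil\'e, D.~M. Thilikos, and D.~Zoros.
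\newblock {FPT} algorithms for plane completion problems.
\newblock In {\em MFCS 2016}, LIPIcs 58, pages 26:1--26:13, 2016.

\bibitem{Chen04}
H.~Chen.
\newblock Quantified constraint satisfaction and bounded treewidth.
\newblock In {\em ECAI 2004}, pages 161--165, 2004.

\bibitem{CGK17}
N.~Cohen, D.~Gon\c{c}alves, E.~J. Kim, C.~Paul, I.~Sau, D.~M. Thilikos, and M.~Weller.
\newblock A polynomial-time algorithm for outerplanar diameter improvement.
\newblock {\em J. Comput. Syst. Sci.}, 89:315--327, 2017.

\bibitem{DF93}
I.~J. Dejter and M.~R. Fellows.
\newblock Improving the diameter of a planar graph.
\newblock Manuscript, 1993.

\bibitem{EGH20}
E.~Eiben, R.~Ganian, T.~Hamm, F.~Klute, and M.~N\"ollenburg.
\newblock Extending partial 1-planar drawings.
\newblock In {\em ICALP 2020}. arXiv:2004.12222.

\bibitem{Epp99}
D.~Eppstein.
\newblock Subgraph isomorphism in planar graphs and related problems.
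\newblock {\em J. Graph Algorithms Appl.}, 3(3):1--27, 1999.

\bibitem{GRT15}
P.~A. Golovach, C.~Requil\'e, and D.~M. Thilikos.
\newblock Variants of plane diameter completion.
\newblock In {\em IPEC 2015}, LIPIcs 43, pages 30--42, 2015. Numbering as in arXiv:1509.00757.

\bibitem{JR24}
G.~Joret and C.~Rambaud.
\newblock Neighborhood complexity of planar graphs.
\newblock {\em Combinatorica}, 44, 2024. Numbering as in arXiv:2302.12633.

\bibitem{LMM18}
M.~Lampis, S.~Mengel, and V.~Mitsou.
\newblock {QBF} as an alternative to {C}ourcelle's theorem.
\newblock In {\em SAT 2018}. arXiv:1805.08456.

\bibitem{LOS18}
D.~Lokshtanov, M.~de~Oliveira~Oliveira, and S.~Saurabh.
\newblock A strongly-uniform slicewise polynomial-time algorithm for the embedded planar diameter improvement problem.
\newblock In {\em IPEC 2018}, LIPIcs 115, pages 25:1--25:13, 2019.

\bibitem{McS34}
E.~J. McShane.
\newblock Extension of range of functions.
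\newblock {\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{MT01}
B.~Mohar and C.~Thomassen.
\newblock {\em Graphs on Surfaces}.
\newblock Johns Hopkins University Press, 2001.

\bibitem{RS84}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. {III}. {P}lanar tree-width.
\newblock {\em J. Combin. Theory Ser. B}, 36(1):49--64, 1984.

\bibitem{Sch03}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\end{thebibliography}

\end{document}
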